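\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\pin}{pin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Curvature pinching within a homotopy type in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\rho$ invariant obstructs pinched positive sectional curvature on quotients of $S^2\times S^3$ by $\Z_p$. We then find infinitely many homotopy equivalent positively curved 5-manifolds whose optimal pinching constants tend to zero. Thus Berger's uniform pinching problem has a negative answer even within one homotopy type. The same homotopy type contains infinitely many non-homeomorphic manifolds with a common positive pinching constant. This answers a finiteness question of Kapovitch, Petrunin and Tuschmann in the case of a positive lower curvature bound.
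\end{abstract}

\maketitle

A Riemannian metric is $\delta$-pinched if $0<\delta\leq\sec\leq1$. Pinching places strong restrictions on the topology of a closed manifold. For fixed $\delta$ there are only finitely many $\delta$-pinched manifolds in each even dimension, and in any dimension only finitely many simply connected ones with finite second homotopy group, see \cite{C}, \cite{FR}, \cite{PT}.

Given a closed manifold $M$ of positive sectional curvature, we can ask how well it can be pinched. The optimal pinching constant $\pin(M)$ is the supremum of those $\delta$ for which $M$ has a $\delta$-pinched metric. Berger \cite{Be} asked whether $\pin(M)$ has a positive lower bound depending only on the dimension. Counterexamples were found recently, and in each of them the homotopy type varies. We show that there is no lower bound depending on the homotopy type either.

\begin{main}\label{A}
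Let $p\geq5$ be prime. There is a sequence of homotopy equivalent closed 5-manifolds $M_i$, with fundamental group $\Z_p$ and universal cover $S^2\times S^3$, such that each $M_i$ admits a metric of positive sectional curvature and $\pin(M_i)\to0$.
\end{main}

One might hope that a bound on the pinching, together with the homotopy type, at least determines a manifold up to finitely many possibilities. Our second theorem shows that it does not.

\begin{main}\label{B}
There is a $\delta_0>0$ such that, for every odd prime $p$, some homotopy type contains infinitely many pairwise non-homeomorphic closed $\delta_0$-pinched 5-manifolds with fundamental group $\Z_p$.
\end{main}

\noindent Five is the least dimension in which this can happen. The two behaviors also occur side by side.

\begin{cor*}
For each prime $p\geq 5$, the homotopy type in Theorem \ref{A} can be chosen to contain infinitely many pairwise non-homeomorphic manifolds which are $\delta$-pinched for one $\delta>0$.
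\end{cor*}

Theorem \ref{A} rests on a new obstruction to pinching. Identify $\Z_p$ with the group of $p$-th roots of unity. The Atiyah--Singer invariant $\rho(M)$ of an oriented 5-manifold with fundamental group $\Z_p$ is a function on $\Z_p\setminus\{1\}$, and we give such functions the maximum norm. Put
\[c(t)=\frac{t+1}{t-1},\qquad \beta(t)=c(t)^3-c(t),\qquad \beta_m(\zeta)=\beta(\zeta^m),\]
and let $d(M)$ be the distance from $\rho(M)$ to the union of the lines $\R\beta_m$, $1\leq m<p$. It depends neither on the orientation nor on the identification of $\pi_1(M)$ with $\Z_p$.

\begin{main}\label{Cthm}
For each odd prime $p$ and $\delta>0$ there is a constant $C(p,\delta)$ with the following property. If $M^5$ is closed and $\delta$-pinched, $\pi_1(M)=\Z_p$, and the universal cover of $M$ is homotopy equivalent to $S^2\times S^3$, then $d(M)\leq C(p,\delta)$.
\end{main}

We begin with earlier work on these questions. Yau \cite[Problem 11]{Y} asked whether a homotopy type contains only finitely many positively curved manifolds. Kapovitch, Petrunin and Tuschmann \cite[Question 1.1]{KPT} asked the same for manifolds with prescribed lower and upper curvature bounds and a diameter bound. They gave nonnegatively curved counterexamples in dimensions at least ten. Ottenburger \cite{O1} gave such examples in dimension five, using circle bundles over $S^2\times S^2$ distinguished by $\rho$.

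After Guo, Fang and Lu \cite{GFL} found a positively curved metric on $S^2\times S^3$, Ottenburger \cite{O2} constructed metrics with $0<\sec\leq1$ and bounded diameter on his examples, answering Yau's question. These metrics have no common positive lower curvature bound, and he leaves that case of the question in \cite{KPT} open. Theorem \ref{B} settles it. We do not address the simply connected case.

Ge, Qian and Tuschmann \cite{GQT} answered Berger's question in dimension seven, with 2-connected manifolds $P_k$ having $\pi_3(P_k)=\Z_k$. Jiang and Liu \cite{JL} answered it in dimension five, with quotients of $S^2\times S^3$ by cyclic groups whose orders tend to infinity. They show that a collapsed pinched metric gives a circle action with bounded isotropy, and they rule out such actions by Reidemeister torsion. Both steps of their proof use a fundamental group whose order is large in terms of $\delta$. We follow the same plan, but with the group fixed we need a different invariant.

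We now sketch the proofs. For each $r\geq1$, Jiang and Liu construct a positively curved metric on $S^2\times S^3$ invariant under a circle action with isotropy orders $r$ and $r+1$. This is the only existence result we use. We lift the metric to a $T^2$ invariant metric on $S^3\times S^3$ and divide by nearby circles, as Alattar, Corro and Harvey \cite{ACH} and Ge, Jiang, Qian and Tuschmann \cite{GJQT} did to disprove the Klingenberg--Sakai conjecture. A further quotient by $\Z_p$ gives positively curved manifolds which fall into finitely many homotopy types.

Their $\rho$ invariants are the sum of a multiple of $\beta_1$, coming from the Euler class of the circle action, and Dedekind sums, coming from the exceptional orbits. For fixed $r$ the first term is unbounded. Theorem \ref{B} follows, and is thus a combination of the methods of \cite{O1} and \cite{ACH}, \cite{GJQT}. For Theorem \ref{A} we choose the circles so that the Dedekind sums grow like $r^2\beta_2$. This moves $\rho$ away from all the lines $\R\beta_m$, and Theorem \ref{Cthm} applies. When $p=3$ every $\rho$ invariant lies on $\R\beta_1$, so the obstruction vanishes.

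In Section \ref{quot} we construct the manifolds and their metrics. Section \ref{rho} collects the properties of $\rho$ and bounds $d$ for circle actions with bounded isotropy. In Section \ref{comp} we compute $\rho$ for our examples and deduce Theorems \ref{A} and \ref{B}. Theorem \ref{Cthm} is proved in Section \ref{coll}.

\section{Circle quotients of $S^3\times S^3$}\label{quot}

Fix an integer $r\geq1$ and let $T^2$ act on $\C^2\times\C^2$ by
\begin{equation}\label{action}
(s,t)\cdot(z_1,z_2,z_3,z_4)=(sz_1,\ tz_2,\ s^rt^{r+1}z_3,\ s^{r+1}t^rz_4).
\end{equation}
The action preserves $E=S^3\times S^3$. If $(z_1,z_2)\neq0$ and $(z_3,z_4)\neq0$, the stabilizer of $z$ is trivial or is the subgroup of order $r$ or $r+1$ of one of the two coordinate circles.

Let $p$ be an odd prime not dividing $r(r+1)$. Call a pair of positive integers $(a,b)$ \emph{admissible} if $a$, $b$ and $r(r+1)$ are pairwise coprime. The character $\chi(s,t)=s^bt^{-a}$ then has kernel
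\[U=\{(u^a,u^b)\mid u\in S^1\}.\]
It is injective on each of the stabilizers above, and their orders are prime to $p$. So $\chi^{-1}(\Z_p)$ acts freely wherever $(z_1,z_2)\neq0$ and $(z_3,z_4)\neq 0$. We define
\[N(r;a,b)=E/U,\qquad M(r;a,b)=E/\chi^{-1}(\Z_p)=N(r;a,b)/\Z_p.\]
Here $\Z_p$ acts through the circle $T^2/U$, which we identify with $S^1$ using $\chi$.

The manifold $N(r;a,b)$ is simply connected with $\pi_2=\Z$. Its stable tangent bundle is the sum of the four line bundles associated to the weights of $U$. The sum of these weights is $(2r+2)(a+b)$, so the manifold is spin. By \cite{Sm} it is diffeomorphic to $S^2\times S^3$.

\begin{lem}\label{types}
For fixed $p$, the manifolds $M(r;a,b)$ belong to finitely many homotopy types as $r,a,b$ vary.
\end{lem}

\begin{proof}
The deck transformations lie in a circle action, so $\pi_1=\Z_p$ acts trivially on the homotopy groups of $M=M(r;a,b)$. Hence $M$ has a Postnikov tower $\{P_j\}$ of principal fibrations. Since $H^3(\Z_p,\Z)=0$, we have $P_2=K(\Z_p,1)\times K(\Z,2)$.

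Choose a basis of $\pi_3(S^2\times S^3)=\Z^2$ whose first element is the Hopf map. The $k$-invariant in $H^4(P_2,\Z^2)$ then restricts to $(u^2,0)$ on the universal cover $K(\Z,2)$, where $u$ generates $H^2$. The restriction map has finite kernel, so there are finitely many possibilities for $P_3$. The groups $\pi_4$ and $\pi_5$ of $S^2\times S^3$ are finite, so there are finitely many possibilities for $P_4$ and $P_5$.

If two 5-dimensional complexes have the same $P_5$, there is a map between them inducing isomorphisms on $\pi_j$ for $j\leq5$. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

The metrics come from the following theorem. The case $r=1$ is also in \cite[Proposition 2.1]{GJQT}.

\begin{thm}[{\cite[Proposition 4.1]{JL}}]\label{JLthm}
Let $r\geq1$ and let $X$ be the circle bundle over $S^2\times S^2$ with first Chern class $(2r+1,1)$. Lift the simultaneous rotation of the two spheres to the circle action on $X$ whose orbits over the four pairs of poles have isotropy orders $r,r,r+1,r+1$. Then $X$ admits an invariant metric of positive sectional curvature.
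\end{thm}

For $a=b=1$ the weights of $U$ are $(1,1,2r+1,2r+1)$. The map
\[z\mapsto([z_1:z_2],[\bar z_3:\bar z_4])\]
exhibits $N(r;1,1)$ as a circle bundle with Chern class $\pm(2r+1,1)$, and $(s,1)\in T^2$ rotates both spheres by $s$. The isotropy orders are those in the theorem, and they determine the lift of the rotation. Thus $N(r;1,1)$, with the action of $T^2/U$, is the manifold $X$.

The next lemma is the perturbation argument of \cite{ACH} and \cite{GJQT}.

\begin{lem}\label{pinched}
For each $r$ there are $\delta_r,\epsilon_r>0$, independent of $p$, such that $M(r;a,b)$ admits a $\delta_r$-pinched metric whenever $(a,b)$ is admissible and $|b/a-1|<\epsilon_r$.
\end{lem}

\begin{proof}
Let $g$ be the metric of Theorem \ref{JLthm}, and let $\theta$ be a $T^2$ invariant connection form on the circle bundle $\pi:E\to N(r;1,1)$. The metric $h=\pi^*g+\theta^2$ is $T^2$ invariant and makes $\pi$ a Riemannian submersion.

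The stabilizers in $E$ are finite, so the action field $K_\xi$ of any nonzero $\xi\in\R^2$ vanishes nowhere. For orthonormal vectors $X,Y$ perpendicular to $K_\xi$, set
\begin{equation}\label{oneill}
\kappa(\xi,X,Y)=\sec_h(X,Y)+\frac{3\,h(\nabla_XK_\xi,Y)^2}{h(K_\xi,K_\xi)}.
\end{equation}
This is unchanged by scaling $\xi$, and it is continuous on the compact space of such triples with $|\xi|=1$. By O'Neill's formula, its values for $\xi=(a,b)$ are the sectional curvatures of the quotient metric on $N(r;a,b)$. They are positive for $\xi=(1,1)$. So they lie in a fixed compact subinterval of $(0,\infty)$ for all nearby directions $\xi$. The quotient metric is $\Z_p$ invariant, and rescaling it proves the lemma.
\end{proof}

\begin{rem}
Apply \eqref{oneill} to the product of the unit round metrics instead. The last two weights of $U$ are the largest, and their ratio is between $1/2$ and $2$. So every $M(r;a,b)$ has a metric with $0\leq\sec\leq13$ and diameter at most $\sqrt2\pi$. The positive lower bound in Theorem \ref{Cthm} therefore cannot be replaced by nonnegative curvature and a diameter bound.
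\end{rem}

\section{$\rho$ invariant}\label{rho}

Let a finite cyclic group $\Gamma$ act freely on a closed oriented 5-manifold $N$, preserving orientation. Suppose $N=\partial W$ for a compact oriented $\Gamma$-manifold $W$. For $g\neq1$, Atiyah and Singer \cite[\S7]{AS} define
\begin{equation}\label{defrho}
\rho(g,N)=L(g,W)-\Sign(g,W).
\end{equation}
Here $\Sign(g,W)$ is the $g$-signature and $L(g,W)$ is the fixed point term of the $G$-signature theorem. The result is independent of $W$. Some multiple of $N$ always bounds a free $\Gamma$-manifold, and dividing by the multiple defines $\rho$ in general. We write $\rho(N)$, or $\rho(M)$ with $M=N/\Gamma$, for the function $g\mapsto\rho(g,N)$. For $\Gamma$ of odd order it is a topological invariant \cite[\S14B]{W1}.

We use the following standard facts.
\begin{itemize}
\item[a)] $|\Sign(g,W)|$ is at most the rank of the intersection form on $H_3(W,\R)$. Since that form is skew, $\Sign(g,W)=0$ if $g$ acts trivially on homology.
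\item[b)] An isolated fixed point where $g$ acts on $\C^3$ with eigenvalues $\lambda_1,\lambda_2,\lambda_3$ contributes $c(\lambda_1)c(\lambda_2)c(\lambda_3)$ to $L(g,W)$. This is also the value of $\rho(g,S^5)$ for the corresponding free linear action.
\item[c)] Let $B^4$ be a fixed submanifold whose normal line bundle has Euler class $e$ and is rotated by $\lambda$. It contributes
\[\langle e^2,[B]\rangle\,\beta(\lambda)+\sign(B)\,c(\lambda).\]
This is the degree four part of the product of $c(\lambda\exp(2e))$ with the $L$-class of $B$.
\item[d)] For a subgroup $K\subset\Gamma$ and $g\in\Gamma/K$, $g\neq 1$, the value $\rho(g,N/K)$ is the average of $\rho(\tilde g,N)$ over the lifts $\tilde g$ of $g$. To see this, take a free $\Gamma$-manifold $W$ bounding a multiple of $N$ and use $H^*(W/K,\R)=H^*(W,\R)^K$.
\end{itemize}

We have $c(t^{-1})=-c(t)$ and
\[c(e^{2ix})=-i\cot x,\qquad \beta(e^{2ix})=\frac{i\cot x}{\sin^2x}.\]
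Thus $|\beta_m|$ attains its maximum exactly where $\zeta^m=e^{\pm2\pi i/p}$. It follows that
\begin{equation}\label{lines}
\R\beta_m=\R\beta_{m'}\quad\text{if and only if}\quad m=\pm m'\bmod p.
\end{equation}

The next theorem is the topological half of Theorem \ref{Cthm}.

\begin{thm}\label{bounded}
For each odd prime $p$ and integer $n$ there is a constant $C$ with the following property. Let $N$ be a closed 5-manifold homotopy equivalent to $S^2\times S^3$. Let $H$ be $S^1$ or $S^1\times\Z_p$, and let $\Gamma$ be the subgroup of order $p$ in the first case and the second factor in the second. Suppose that $H$ acts smoothly on $N$ and that
\begin{itemize}
\item[1)] $\Gamma$ acts freely,
\item[2)] every stabilizer has order at most $n$,
\item[3)] the fixed set of each $h\neq1$ is a possibly empty union of circles.
\end{itemize}
Then $d(N/\Gamma)\leq C$.
\end{thm}

\begin{proof}
Throughout, ``bounded'' means bounded in terms of $p$ and $n$. Note that $H$ preserves orientation. The idea is to replace the action by a free one, changing $\rho$ by a bounded amount.

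A point with nontrivial stabilizer is fixed by a subgroup of prime order $\ell\leq n$, and $H$ has a bounded number of such subgroups. By Smith theory \cite[III.4.1]{Br}, the fixed set of each has total mod $\ell$ Betti number at most $4$, so it consists of at most two circles. Each circle is an $S^1$ orbit. Hence the number of non-free $H$ orbits is bounded.

Choose disjoint invariant tubes $H\times_KD^4$ around these orbits. Since $|K|\leq n$, the tubes belong to a finite list of oriented $H$-manifolds. The boundary of a tube is a principal $H$ bundle over the 3-manifold $S^3/K$. The group $\Omega_3^{SO}(BH)=H_3(BH,\Z)$ is killed by $p$, so $p$ copies of this boundary bound a compact oriented free $H$-manifold. Fix one such filling for each tube in the list.

Let $pN$ be the disjoint union of $p$ copies of $N$. Let $Y_1\subset pN$ be the union of the tubes, $Y_0$ the closure of its complement, and $Y_2$ the union of the chosen fillings. These three manifolds have a common boundary $Q$. Form the closed $H$-manifolds
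\[pN=Y_0\cup_QY_1,\qquad N'=Y_0\cup_QY_2,\qquad A=Y_1\cup_Q-Y_2.\]
The group $\Gamma$ acts freely on all three, and $H$ acts freely on $N'$. There are finitely many possibilities for $Y_1$, $Y_2$, $Q$ and $A$. In particular $\rho(A)$ is bounded. By the Mayer--Vietoris sequence, the Betti numbers of $Y_0$ and $N'$ are bounded.

As in \cite{W2}, attach the products $Y_j\times[0,1]$ to $Q\times D^2$ along three disjoint arcs in $\partial D^2$. The result is a free $\Gamma$-manifold $Z$ with $\partial Z=pN\amalg-N'\amalg-A$, so
\[p\,\rho(g,N)-\rho(g,N')-\rho(g,A)=-\Sign(g,Z).\]
The manifold $Z$ retracts by deformation onto the union of $Y_0,Y_1,Y_2$ along $Q$. The images of the groups $H_3(Y_j,\R)$ come from $\partial Z$, so they lie in the radical of the intersection form. The quotient of $H_3(Z,\R)$ by these images has dimension at most $2b_2(Q)$. By a), $\Sign(g,Z)$ is bounded. Therefore $p\,\rho(N)-\rho(N')$ is bounded.

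It remains to estimate $\rho(N')$. Let $B=N'/S^1$ and let $W=N'\times_{S^1}D^2$, with $\partial W=N'$. The Gysin sequence gives $b_1(B)\leq b_1(N')$ and $b_2(B)\leq b_2(N')+b_0(N')$. So $\sign(B)$ is bounded, and so is $\Sign(g,W)$, because $b_3(W)=b_1(B)$.

If $H=S^1\times\Gamma$, then $\Gamma$ acts freely on $B$ and hence on $W$, and $\rho(N')$ is bounded. If $H=S^1$, then $\Gamma$ fixes the zero section $B$, and there is an $m$ such that $\zeta\in\Z_p$ rotates its normal bundle by $\zeta^m$. By \eqref{defrho} and c), the function $\rho(N')-\langle e^2,[B]\rangle\beta_m$ is bounded. In both cases $\rho(N)$ is within bounded distance of one of the lines $\R\beta_m$.
\end{proof}

\section{$\rho$ invariant of the manifolds $M(r;a,b)$}\label{comp}

For an integer $n\geq1$ prime to $p$ and a unit $a$ mod $n$, define a function on $\Z_p\setminus\{1\}$ by the Dedekind sum
\[D_n(a)(\zeta)=\frac1n\sum_{t^n=1,\ t\neq1}c(t)^2\,c(t^a\zeta^{-1}).\]
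It depends only on the residue of $a$ mod $n$.

\begin{thm}\label{formula}
For admissible $(a,b)$ and a suitable orientation,
\[\rho(M(r;a,b))=\frac{b^2-a^2}{r(r+1)}\,\beta_1+D_r(a)-D_r(b)-D_{r+1}(a)+D_{r+1}(b).\]
\end{thm}

\begin{proof}
We first construct a bordism to two lens spaces. The action \eqref{action} preserves $S^3\times D^4$, and $\chi^{-1}(\Z_p)$ acts freely away from the two circles
\[C_1=\{z_2=z_3=z_4=0\},\qquad C_2=\{z_1=z_3=z_4=0\}.\]
Remove $T^2$ invariant open tubes around $C_1$ and $C_2$ and divide by $U$. We obtain a compact 6-manifold $W$ on which $\Z_p$ acts freely. Orient it as a domain in the complex orbifold $((\C^2\setminus0)\times\C^2)/\C^*$, where $\C^*$ is the complexification of $U$. Then
\[\partial W=N(r;a,b)\amalg-L_1\amalg-L_2,\]
where $L_1$ and $L_2$ are the links of the two orbifold points, with their complex orientations. The group $\Z_p$ acts through a circle, hence trivially on the homology of $W$. By a),
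\[\rho(N(r;a,b))=\rho(L_1)+\rho(L_2).\]

The stabilizer of $C_2$ is $\{(s,1)\}$. It acts on the slice $\C^3$ with weights $1,r,r+1$, and $\chi(s,1)=s^b$. Thus $L_2=S^5/\Z_b$, and the lifts of $\zeta\in\Z_p$ are the solutions of $s^b=\zeta$. By b) and d), $\rho(\zeta,L_2)=F_b(\zeta)$, where
\[F_b(\zeta)=\frac1b\sum_{t^b=\zeta}c(t)\,c(t^r)\,c(t^{r+1}).\]
The stabilizer of $C_1$ is $\{(1,t)\}$. It has weights $1,r+1,r$, and $\chi(1,t)=t^{-a}$. So $\rho(\zeta,L_1)=F_a(\zeta^{-1})=-F_a(\zeta)$, and
\begin{equation}\label{FF}
\rho(M(r;a,b))=F_b-F_a.
\end{equation}

We evaluate $F_b$ by the residue method of \cite{HZ}, applied to
\[c(t)\,c(t^r)\,c(t^{r+1})\,c(t^b\zeta^{-1})\,\frac{dt}{t}.\]
The residues at $0$ and $\infty$ cancel. The remaining poles other than $t=1$ are simple, since $r$ and $r+1$ are coprime and prime to $p$. The form $c(t^n\lambda)\,dt/t$ has residue $2/n$ at each solution of $t^n\lambda=1$. Therefore:
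\begin{itemize}
\item the solutions of $t^b=\zeta$ contribute $2F_b(\zeta)$;
\item the solutions $t\neq1$ of $t^r=1$, where $c(t^{r+1})=c(t)$, contribute $2D_r(b)(\zeta)$;
\item the solutions $t\neq1$ of $t^{r+1}=1$, where $c(t^r)=-c(t)$, contribute $-2D_{r+1}(b)(\zeta)$.
\end{itemize}
Near $t=1$ put $t=e^{2x}$. Then $dt/t=2\,dx$ and
\begin{align*}
c(t)c(t^r)c(t^{r+1})&=\frac{1}{r(r+1)x^3}\Big(1+\frac{1+r^2+(r+1)^2}{3}x^2+O(x^4)\Big),\\
c(t^b\zeta^{-1})&=-c(\zeta)+(1-c(\zeta)^2)\,bx-\beta(\zeta)\,b^2x^2+O(x^3).
\end{align*}
Since the sum of all residues is zero,
\[F_b(\zeta)=\frac{b^2\beta(\zeta)}{r(r+1)}+\frac{1+r^2+(r+1)^2}{3r(r+1)}\,c(\zeta)-D_r(b)(\zeta)+D_{r+1}(b)(\zeta).\]
The same formula holds with $a$ in place of $b$, and \eqref{FF} completes the proof.
\end{proof}

We next find Dedekind sums which grow in a direction other than $\beta_1$.

\begin{lem}\label{growth}
Let $\bar p$ denote the inverse of $p$ mod $r$. As $r\to\infty$ through integers with $r=2\bmod p$,
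\[r^{-2}D_r(1)\to0\qquad\text{and}\qquad r^{-2}D_r(\bar p)\to-p^{-2}\beta_2.\]
\end{lem}

\begin{proof}
For $\zeta=e^{2\pi ij/p}\neq1$ and any unit $b$ mod $r$,
\begin{equation}\label{sum}
r^{-2}D_r(b)(\zeta)=\sum_{0<|k|<r/2}\frac{i}{r^3}\cot^2\Big(\frac{\pi k}{r}\Big)\cot\pi\Big(\frac{kb}{r}-\frac jp\Big).
\end{equation}
Since $p\nmid jr$, the number $kb/r-j/p$ is at distance at least $1/(pr)$ from $\Z$. Using $|\cot\pi x|\leq1/(\pi\dist(x,\Z))$, we see that the $k$-th term is at most $p/(\pi^3k^2)$ in absolute value. So we may take limits term by term.

For $b=1$ and fixed $k$, the last cotangent stays bounded and the term tends to zero. This proves the first statement.

For $b=\bar p$ write $pb=1+mr$. Then $2m=-1\bmod p$ and
\[\frac{kb}{r}-\frac jp=\frac{km-j}{p}+\frac{k}{pr}.\]
If $k\neq-2j\bmod p$, the last cotangent in \eqref{sum} again stays bounded and the term tends to zero. If $k=-2j\bmod p$, that cotangent equals $\cot(\pi k/(pr))$, and the term tends to $ip/(\pi k)^3$. The identity $\sum_{n\in\Z}(x+n)^{-3}=\pi^3\cot(\pi x)/\sin^2(\pi x)$ now gives
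\[\lim r^{-2}D_r(\bar p)(\zeta)=\frac{ip}{\pi^3}\sum_{k=-2j\bmod p}\frac1{k^3}=-\frac{i\cot(2\pi j/p)}{p^2\sin^2(2\pi j/p)}=-\frac{\beta_2(\zeta)}{p^2}.\qedhere\]
\end{proof}

We can now prove the main results, assuming Theorem \ref{Cthm}.

\begin{proof}[Proof of Theorem \ref{B}]
Take $r=1$ and $(a,b)=(2k-1,2k+1)$, which is admissible. By Lemma \ref{pinched}, the manifolds $M(1;2k-1,2k+1)$ are $\delta_1$-pinched for all large $k$, and $\delta_0=\delta_1$ does not depend on $p$. The sums $D_1$ and $D_2$ vanish, so Theorem \ref{formula} gives $\rho=4k\beta_1$. The norm of $\rho$ is a homeomorphism invariant, so these manifolds are pairwise non-homeomorphic. By Lemma \ref{types}, infinitely many of them are homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and the Corollary]
Let $p\geq5$ and $r=2\bmod p$, so that $p\nmid r(r+1)$. Choose a positive integer $q$ with
\[q=0\bmod r+1,\qquad 1+q=\bar p\bmod r.\]
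For $k\geq1$ set
\[a_k=1+kq\,r(r+1),\qquad b_k=a_k+q,\qquad M_{r,k}=M(r;a_k,b_k).\]
Then $a_k$ is prime to $q$, and hence to $b_k$. Both $a_k$ and $b_k$ are $1$ mod $r+1$, and they are $1$ and $\bar p$ mod $r$. So the pair is admissible. Since $b_k/a_k\to1$, Lemma \ref{pinched} shows that $M_{r,k}$ is $\delta_r$-pinched for all large $k$. By Theorem \ref{formula},
\begin{equation}\label{final}
\rho(M_{r,k})=A_{r,k}\,\beta_1+\Delta_r,\qquad \Delta_r=D_r(1)-D_r(\bar p),
\end{equation}
where $A_{r,k}=(b_k^2-a_k^2)/(r(r+1))$ tends to infinity with $k$.

As $k\to\infty$, the distance from $\rho(M_{r,k})$ to each line $\R\beta_m\neq\R\beta_1$ tends to infinity, while its distance to $\R\beta_1$ is constant. Hence for all $k$ larger than some $k_0(r)$, the manifold $M_{r,k}$ is $\delta_r$-pinched and
\[d(M_{r,k})=\dist(\Delta_r,\R\beta_1).\]
By Lemma \ref{growth}, $r^{-2}\Delta_r\to p^{-2}\beta_2$. Since $p\geq5$, \eqref{lines} shows that $\beta_2\notin\R\beta_1$. Therefore $\dist(\Delta_r,\R\beta_1)\to\infty$ as $r\to\infty$.

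By Lemma \ref{types}, for each $r$ some homotopy type contains $M_{r,k}$ for infinitely many $k$. One homotopy type arises in this way for an infinite sequence $r_1<r_2<\cdots$. In that type choose $M_i=M_{r_i,k_i}$ with $k_i>k_0(r_i)$. Each $M_i$ admits positive curvature, and $d(M_i)\to\infty$. By Theorem \ref{Cthm}, for each $\delta>0$ only finitely many $M_i$ admit a $\delta$-pinched metric. This proves Theorem \ref{A}.

The same homotopy type contains $M_{r_1,k}$ for infinitely many $k>k_0(r_1)$. These manifolds are $\delta_{r_1}$-pinched, and by \eqref{final} the norms of their $\rho$ invariants are unbounded. This proves the Corollary.
\end{proof}

\section{Pinching and collapse}\label{coll}

In this section we prove Theorem \ref{Cthm} by producing an action to which Theorem \ref{bounded} applies. We need three known results. The first is the structure theorem of Cheeger, Fukaya and Gromov \cite{CFG}, with Rong's refinements for finite fundamental groups and positive curvature. See \cite{R1}, \cite[Theorems 0.3 and 3.1]{R2}, and also \cite[\S3.1]{JL}.

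\begin{thm}[\cite{CFG}, \cite{R1}, \cite{R2}]\label{torus}
Let $M_i$ be closed $\delta$-pinched $n$-manifolds converging in the Gromov--Hausdorff sense to a space of dimension $n-k<n$. Let $N_i$ be the universal cover of $M_i$ and $\Gamma_i$ the deck group. After passing to a subsequence, each $N_i$ has an effective action of $T^k$ without fixed points, normalized by $\Gamma_i$. It also has a metric with $\delta/2\leq\sec\leq2$ invariant under the group $H_i=T^k\cdot\Gamma_i$, and the orbit spaces $N_i/H_i$ converge to an Alexandrov space of dimension $n-k$.
\end{thm}

\begin{thm}[\cite{R3}]\label{rank}
A closed simply connected positively curved 5-manifold with an effective isometric $T^2$ action is homeomorphic to $S^5$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{Wi}}]\label{conn}
If $F$ is a closed connected totally geodesic submanifold of codimension $k$ in a closed positively curved $n$-manifold, then its inclusion is $(n-2k+1)$-connected.
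\end{thm}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Suppose that $M_i$ satisfy the hypotheses, for fixed $p$ and $\delta$, and that $d(M_i)\to\infty$. The diameters are at most $\pi/\sqrt\delta$, so we may assume that $M_i$ converges to an Alexandrov space of some dimension $5-k$. If $k=0$, the volumes are bounded below. Then there are finitely many diffeomorphism types by \cite{C}, a contradiction.

So $k\geq1$, and we equip the universal covers $N_i$ with the actions and metrics of Theorem \ref{torus}. Since $N_i\simeq S^2\times S^3$, Theorem \ref{rank} gives $k=1$. The group $\Gamma_i=\Z_p$ has odd order and normalizes the circle, so it commutes with it. As $p$ is prime, either $\Gamma_i\subset S^1$ or $H_i=S^1\times\Gamma_i$. The circle has no fixed points, so all stabilizers of $H_i$ are finite. We check the three conditions of Theorem \ref{bounded}. Condition 1) holds because $\Gamma_i$ is the deck group.

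For 2), consider the orbit spaces $B_i=N_i/H_i$. They are 4-dimensional Alexandrov spaces of curvature at least $\delta/2$ converging to a 4-dimensional space. By volume convergence \cite[10.8]{BGP}, there is a $v>0$ with $\vol(B_i)\geq v$ for large $i$. Let $K$ be the stabilizer of a point of $N_i$. Since $H_i$ is abelian and acts effectively, $K$ acts effectively on the slice $\R^4$. The space of directions at the corresponding point of $B_i$ is $S^3/K$. Volume comparison at that point gives
\[v\leq\vol(B_i)\leq\frac{V_\delta}{|K|},\]
where $V_\delta$ is the volume of the 4-sphere of curvature $\delta/2$. So $|K|\leq V_\delta/v$, independently of $i$.

For 3), let $F$ be a component of the fixed set of some $h\neq1$ in $H_i$. Since $h$ is an orientation preserving isometry, $F$ is totally geodesic of dimension $1$ or $3$. Suppose $\dim F=3$. By Theorem \ref{conn}, the inclusion $F\to N_i$ is 2-connected. Then $F$ is simply connected and $\pi_2(F)$ maps onto $\pi_2(N_i)=\Z$. But a closed simply connected 3-manifold has $\pi_2=H_2=0$. Hence $F$ is a circle.

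Theorem \ref{bounded} now shows that $d(M_i)$ is bounded. This contradiction proves Theorem \ref{Cthm}.
\end{proof}

\end{document}
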